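\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oo}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\newcommand{\hh}{\mathfrak h}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tp}{{}^{t}\!}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Finite gamma factors and Gauss sums on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
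We give a short proof of Jo's product formul\ae, which express the Asai, Bump--Friedberg, and exterior square gamma factors of a cuspidal representation of a finite general linear group through Gauss sums. The first two are read off from Poisson summation for one explicit cusp form over $\F_q(t)$. The third follows by a finite Fourier transform. The proof works in every characteristic, and it uses neither the local Langlands correspondence, nor the Langlands--Shahidi method, nor close fields. The agreement of level zero gamma factors with Artin factors, formerly an input, becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}

A Gauss sum arises in two ways. Locally, it is the constant relating a multiplicative character of a finite field to its Fourier transform. Globally, it is the leading coefficient of a Dirichlet $L$-function of $\F_q[t]$, as in Weil's proof of the Hasse--Davenport relation \cite{Wei}. Finite gamma factors extend the first description to cuspidal representations of $\GL_n(\F_q)$. In this article we evaluate them by extending the second.

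Rankin--Selberg gamma factors were written as products of Gauss sums by Nien \cite{Nie}, Yang \cite{Yan}, Ye--Zelingher \cite{YZ21}, and Zelingher \cite{Zel}. The exterior square case was left open in \cite{YZ21}. Jo \cite{Jo} settled it, together with the Asai and Bump--Friedberg cases. To state his result, fix a non-trivial additive character $\psi$ of $\F=\F_q$. For a character $\beta$ of $\F_{q^d}^\times$ put
\[
 \psi_d=\psi\circ\Tr_{\F_{q^d}/\F},\qquad \tau(\beta,\psi_d)=-\sum_{x\in\F_{q^d}^\times}\beta^{-1}(x)\psi_d(x).
\]
Let $\K$ be $\F$ or $\F_{q^2}$, let $n\ge2$, and set $m=\lfloor n/2\rfloor$ and $\nu=n[\K:\F]$. Let $\pi$ be the irreducible cuspidal representation of $\GL_n(\K)$ attached by Green to a regular character $\alpha$ of $\F_{q^\nu}^\times$, and let $\omega_\pi$ be its central character. Write
\[
 \tau_i=\tau(\alpha^{1+q^i},\psi_\nu)\quad(1\le i<\nu/2),\qquad
 \tau_{\nu/2}=\tau\bigl(\alpha|_{\F_{q^{\nu/2}}^\times},\psi_{\nu/2}\bigr)\quad(\nu\text{ even}).
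\]
The product formul\ae\ are the following.
\begin{itemize}
\item For $\K=\F_{q^2}$, with $\Delta$ the element of trace zero that defines the Whittaker model, the \emph{Asai gamma factor} is
\begin{equation}\label{As}
 \gamma(\pi,\As,\psi)=\omega_\pi(\Delta)^{n-1}(-1)^{\binom{n+1}2}q^{-\frac{n^2}2}\prod_{1\le i\le n,\ i\text{ odd}}\tau_i .
\end{equation}
\item For $\K=\F$, the \emph{Bump--Friedberg gamma factor} is
\begin{equation}\label{BF}
 \gamma(\pi,\BF,\psi)=(-1)^{\binom{n+1}2}q^{-\frac12\binom{n+1}2}\,\tau(\alpha,\psi_n)\prod_{i=1}^m\tau_i .
\end{equation}
\item For $\K=\F$, the \emph{exterior square gamma factor} is
\begin{equation}\label{Ext}
 \gamma(\pi,\wedge^2,\psi)=(-1)^{\binom n2}q^{-\frac12\binom n2}\prod_{i=1}^m\tau_i .
\end{equation}
\end{itemize}
For $n=1$, formula \eqref{As} is the definition of a Gauss sum. In the last theorem of \cite[\S5.4]{Jo}, formula \eqref{Ext} is printed with an extra factor $\tau(\alpha,\psi_n)$. This is a misprint, as the preceding proposition there shows.

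The proof in \cite{Jo} lifts $\pi$ to a level zero supercuspidal representation and compares its local factors with Artin factors. For \eqref{As} the comparison is quoted from \cite{AKMSS}. For \eqref{BF} and \eqref{Ext} it rests on a globalization theorem, the equality of Langlands--Shahidi and Artin factors \cite{CST,HL}, and Deligne--Kazhdan theory. Representations with a period vector are handled separately. More recently, Raghunathan \cite{Rag} proved the exterior square comparison for all generic $p$-adic representations, using globalization, the Langlands--Shahidi method, and the archimedean theory of Jiang--Liu--Sun--Tian (see \cite{JLST}). Jin, Liu, and Sun \cite{JLS} proved the Bump--Friedberg comparison for archimedean fields and for $p$-adic principal series.

We make no such comparison. The representation $\pi$ is itself a cusp form on $\mathbb P^1$, supported on the trivial bundle and its twists, and ramified only at $0$ and $\infty$. Its Hecke eigenvalues are sums over block companion matrices. These matrices form a coset of a group, so Green's character theory evaluates the sums at once. We insert this form into the global zeta integral and twist by an Artin--Schreier character. The place $0$ gives the finite sum, the place $\infty$ gives a monomial, and the other places give a product of the Dirichlet $L$-functions above. Comparing leading coefficients in the functional equation proves \eqref{As} and \eqref{BF} simultaneously, whether or not $\pi$ has a period vector.

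Beyond the classical theory of $\GL_n(\F_q)$, the proof of \eqref{As}--\eqref{Ext} uses only the Birkhoff decomposition, the basic Whittaker theory of cusp forms, Shintani's formula, and the Cauchy and Littlewood identities. Several ideas are borrowed. Cusp forms on $\mathbb P^1$ determined by two local types appear in work of Gross and of Heinloth--Ng\^o--Yun \cite{HNY}. The use of the Hall algebra for Hecke operators is standard \cite{Kap,Mac95}. Twisting to control an unwanted place goes back to Deligne \cite{Del}. Our test vectors at $\infty$ are Howe vectors (see \cite{Bar,JK}), positioned in the spirit of \cite{NV}. The passage from \eqref{BF} to \eqref{Ext} adapts an argument of Friedberg and Jacquet \cite{FJ}.

Section \ref{sums} recalls the sums and their level zero lifts, and Section \ref{form} constructs the cusp form. Section \ref{main} proves \eqref{As} and \eqref{BF}, and Section \ref{ext} proves \eqref{Ext}. Section \ref{local} deduces the results on periods and local factors.

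\section{The Flicker and Bump--Friedberg Sums}\label{sums}

\subsection{The finite sums}
Let $G$ be $\GL_n$ over $\K$, viewed as a group over $\F$. Let $N$ be its upper unitriangular subgroup and $P$ its mirabolic subgroup. We write $e_1,\dots,e_n$ for the standard row vectors, $E_{ij}$ for the matrix units, and $w$ for the antidiagonal permutation matrix. Two cases are treated together.
\begin{itemize}
\item[(As)] $\K=\F_{q^2}$, and $\Delta\in\K^\times$ has trace zero. The subgroup $H$ is $\GL_n$ over $\F$. We put $D=\det$ and $\ell=n^2$.
\item[(BF)] $\K=\F$ and $\Delta=1$. The subgroup $H$ is defined by $h_{ij}=0$ for $i+j$ odd. We let $D(h)$ and $D'(h)$ be the determinants of the blocks with odd and with even indices, and put $\ell=\binom{n+1}2$.
\end{itemize}
A subscript $H$ denotes intersection with $H$. Let $\hh$ be the Lie algebra of $H$, $V=e_n\hh$, and $r=\dim V$. Then $H$ is transitive on $V-\{0\}$, with $P_H$ the stabilizer of $e_n$. Put
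\[
 \langle X,Y\rangle=\Tr_{\K/\F}\tr(XY),\qquad \xi_0=\Delta\sum_iE_{i+1,i},\qquad \psi_N(u)=\psi(\langle\xi_0,u\rangle)\quad(u\in N).
\]
The character $\psi_N$ is trivial on $N_H$. For $W$ in the $\psi_N$-Whittaker model $\mathcal W(\pi)$ and a function $\phi$ on $V(\F)$, set
\[
 Z(W,\phi)=\sum_{h\in N_H(\F)\backslash H(\F)}W(h)\phi(e_nh),\qquad
 \check W(g)=W(w\,\tp g^{-1}),\qquad \hat\phi(y)=q^{-\frac r2}\sum_x\phi(x)\psi(x\,\tp y).
\]
The factor $\gamma=\gamma(\pi,\As,\psi)$ or $\gamma(\pi,\BF,\psi)$ is defined in \cite{Jo} by
\begin{equation}\label{def}
 Z(\check W,\hat\phi)=\gamma\,Z(W,\phi)\qquad\text{whenever }\phi(0)=0 .
\end{equation}
Our argument also reproves that such a constant exists. It is unique: the Bessel function $\mathcal B\in\mathcal W(\pi)$ has $\mathcal B(1)=1$ and vanishes on $P(\F)-N(\F)$ \cite{Gel}, so $Z(\mathcal B,\delta_{e_n})=1$.

\subsection{Level zero lifts}\label{lifts}
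Let $F$ be a nonarchimedean local field with integers $\oo$, maximal ideal $\pp=\varpi\oo$, and residue field $\F$. Let $\psi_F$ be an additive character inducing $\psi$ on $\oo/\pp$. In case (As), $G(F)$ is $\GL_n$ of the unramified quadratic extension, and $\Delta$ is lifted to a unit of trace zero. Let $K=G(\oo)$, and let $K^1$ be the kernel of the reduction $\kappa\mapsto\bar\kappa$. Fourier transforms use self-dual measures, so $\pp$ has volume $q^{-1/2}$. If $\phi^\circ$ is the inflation of $\phi$ to $V(\oo)$, extended by zero, then its Fourier transform is $(\hat\phi)^\circ$. The next computation is well known (cf.\ \cite{YZ20,Jo}).

\begin{lemma}\label{lift}
Let $\rho$ be an irreducible generic representation of $G(F)$ whose restriction to $K$ contains the inflation of $\pi$. Each $W\in\mathcal W(\pi)$ has a right $K^1$-invariant lift $W^\circ\in\mathcal W(\rho)$, supported on $N(F)\varpi^\Z K$, with $W^\circ(\kappa)=W(\bar\kappa)$ on $K$. Let $\eta$ be an unramified character of $H(F)$ such that $x=\omega_\rho(\varpi)\eta(\varpi)$ has $|x|<1$. Then, for a fixed normalization of the measure,
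\begin{equation}\label{zero}
 \int_{N_H(F)\backslash H(F)}W^\circ(h)\phi^\circ(e_nh)\eta(h)\,dh=Z(W,\phi)+\frac{x}{1-x}\,\phi(0)Z(W,\mathbf 1).
\end{equation}
\end{lemma}

\begin{proof}
Let $W'$ run over the Whittaker functions of a copy of $\pi$ in $\rho$, and let $\lambda\in\Z^n$. If $\lambda_i<\lambda_{i+1}$ for some $i$, then $W'(\varpi^\lambda)=0$ by $K^1$-invariance. If $\lambda_i>\lambda_{i+1}$, the functional $W'\mapsto W'(\varpi^\lambda)$ on $\pi$ is invariant under the unipotent radical of type $(i,n-i)$, so it vanishes by cuspidality. This gives the support. Restriction to $K$ is therefore non-zero, and it identifies the copy of $\pi$ with $\mathcal W(\pi)$. Summing over the shells $N_H(F)\varpi^jK_H$, $j\ge0$, gives \eqref{zero}.
\end{proof}

The operation $W\mapsto\check W$ commutes with this lift.

\section{The Cusp Form on the Projective Line}\label{form}

Let $k=\F(t)$, with ad\`ele ring $\A$, so that $G(k)=\GL_n(\K(t))$. For a character $\beta$ of $\F_{q^d}^\times$ and a sign $\epsilon$, define a Dirichlet character on monic polynomials $f\in\F_{q^d}[t]$ prime to $t$ by
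\[
 \theta_{\beta,\epsilon}(f)=\epsilon^{\deg f}\beta^{-1}(f(0)).
\]
We regard it as the Galois character of $\F_{q^d}(t)$ with these values at Frobenius elements. Let $\Sigma$ be the $n$-dimensional representation induced from $\theta_{\alpha,(-1)^{n-1}}$ along $\F_{q^\nu}(t)/\K(t)$.

\begin{proposition}\label{global}
There is a cuspidal automorphic representation $\Pi$ of $G(\A)$ with the following properties.
\begin{enumerate}
\item $\Pi_0$ contains the inflation of $\pi$, $\Pi_\infty$ contains the inflation of $\check\pi$, and the scalar $t$ acts trivially on $\Pi_\infty$.
\item At each place $v\ne0,\infty$ of $\K(t)$, $\Pi_v$ is unramified with Satake parameter $s_v=\Sigma(\Fr_v)$. At the place $t=-1$ we have $\det s_v=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The form.} Let $K_\A$ be the standard maximal compact subgroup of $G(\A)$, and let $t_\infty$ be the id\`ele equal to $t$ at $\infty$ and to $1$ elsewhere. Consider functions $\mathbf f:G(k)t_\infty^\Z\backslash G(\A)\to\operatorname{End}(\pi)$ such that
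\[
 \mathbf f(g\kappa)=\pi(\bar\kappa_\infty)^{-1}\,\mathbf f(g)\,\pi(\bar\kappa_0)\qquad(\kappa\in K_\A).
\]
By the Birkhoff decomposition, $G(k)\backslash G(\A)/K_\A$ is represented by the elements $g=t_\infty^\lambda$ with $\lambda_1\ge\dots\ge\lambda_n$. Suppose $\lambda_i>\lambda_{i+1}$, and let $u$ be a constant matrix in the unipotent radical of type $(i,n-i)$. Then $g^{-1}ug\in K_\A$ reduces to $u$ at $0$ and to $1$ at $\infty$. Hence $\mathbf f(g)=\mathbf f(g)\pi(u)$, and $\mathbf f(g)=0$ by cuspidality. Since $G(k)\cap K_\A=\GL_n(\K)$, Schur's lemma shows that our functions form a line, spanned by one with $\mathbf f(1)=1$.

A constant term $\mathbf f_U$ along a standard unipotent radical satisfies $\mathbf f_U(g)=\mathbf f_U(g)\pi(u)$ for $g$ upper triangular and $u\in U(\F)$, so it vanishes. The centre acts on $\mathbf f$ by a character of finite order, and the cusp forms with this central character form a semisimple representation. Some irreducible summand $\Pi$ contains our $K_\A$-type. By uniqueness it contains the matrix entries of $\mathbf f$. This proves (1).

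\emph{The Hecke operators.} Identify conjugacy classes in $\GL_d(\K)$ with $d$-dimensional $\K[t,t^{-1}]$-modules $M$, letting the matrix act as $-t$. Under parabolic induction, the class functions on all the groups $\GL_d(\K)$ form the Hall algebra $\mathcal H$. It is the tensor product over $v\ne0,\infty$ of rings of symmetric functions in variables $X_v$. The indicator $1_M$ of $M=(\oo_v/\pp_v)^i$ is $q_v^{-i(i-1)/2}$ times the $i$th elementary symmetric function \cite[IV.3--4]{Mac95}. Sending $1_M$ to the Hecke operator that sums over sublattices with quotient $M$ is multiplicative \cite[V.2]{Mac95}. So $\Pi$ defines a character $\Lambda$ of $\mathcal H$. By the definition of $s_v$, this character is the substitution $X_v\mapsto q_v^{(n-1)/2}s_v$.

We compute $\Lambda$ by applying the Hecke operators to $\mathbf f$ and evaluating at $1$. The support of $\mathbf f$ is $G(k)t_\infty^\Z K_\A$. A sublattice of $\K[t]^n$ therefore contributes exactly when it equals $Y\K[t]^n$ for a monic matrix polynomial $Y=t^j+Y_{j-1}t^{j-1}+\dots+Y_0$, which is then unique. Thus
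\begin{equation}\label{hecke}
 \Lambda(1_M)\cdot\mathrm{id}=\sum_{Y\text{ monic},\ \operatorname{coker}Y\cong M}\pi(Y_0)^{-1}.
\end{equation}
This is zero unless $d=\dim M$ equals $jn$ for some $j$. In that case $-t$ acts on $\operatorname{coker}Y$ by the block companion matrix
\[
 \begin{pmatrix}0&1_n\\-1_{d-n}&0\end{pmatrix}\begin{pmatrix}1_{d-n}&*\\0&Y_0\end{pmatrix},
\]
where $*$ is the column of blocks $-Y_1,\dots,-Y_{j-1}$. As $Y$ varies with $Y_0$ invertible, the second factor runs exactly once over a subgroup of $\GL_d(\K)$. Let $\sigma$ be an irreducible representation of $\GL_d(\K)$. By Schur orthogonality on this subgroup, $\Lambda(\tr\sigma)=0$ unless the restriction of $\sigma$ contains the inflation of $\pi$. In that event $\pi$ lies in the cuspidal support of $\sigma$.

\emph{The eigenvalues.} Put $Q=|\K|$. For $x\in\F_{Q^d}^\times$, let $v$ be the place $t=-x$, and let $p_d(x)\in\mathcal H$ be the power sum of degree $d/\deg v$ in $X_v$. Write a character $\beta$ of $\F_{Q^d}^\times$ as $\beta_0\circ\Nr$, with $\beta_0$ a regular character of a subfield. Green's theorem (\cite{Gre}, \cite[IV.4 and IV.6]{Mac95}) says that $\sum_x\beta(x)p_d(x)$ is a linear combination of irreducible characters whose cuspidal support consists of copies of the representation attached to $\beta_0$. So $\Lambda$ kills this sum unless $\beta_0$ is conjugate to $\alpha$.

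Now $\Lambda(p_d(x))=Q^{d(n-1)/2}\tr s_v^{d/\deg v}$, which is invariant under $x\mapsto x^Q$. This trace is zero if $n\nmid d$. If $d=jn$, Fourier inversion on $\F_{Q^d}^\times$ gives
\[
 \tr s_v^{d/\deg v}=C_j\sum_{i=0}^{n-1}\alpha^{-Q^i}\bigl(\Nr_{\F_{Q^d}/\F_{Q^n}}x\bigr)
\]
with $C_j$ independent of $x$. To find $C_j$, take $x=1$. For $M=(\oo_v/\pp_v)^i$, formula \eqref{hecke} gives $0$ if $0<i<n$. It gives $1$ if $i=n$, since then $Y=(t+1)1_n$. So $s_v$ has characteristic polynomial $T^n+(-1)^n$, whence $\det s_v=1$ and $C_j=(-1)^{(n-1)j}$. By the formula for an induced character, all powers of $s_v$ and of $\Sigma(\Fr_v)$ now have equal traces, for every $v$.
\end{proof}

\section{The Asai and Bump--Friedberg Gamma Factors}\label{main}

\subsection{The global functional equation}
From now on $v$ denotes a place of $k$. Define a character $\Psi$ of $k\backslash\A$ by $\Psi_v(x)=\psi(\Tr\operatorname{Res}_v x\,dt/t)$. If $x_0$ is the constant term of a Laurent series $x$, then $\Psi_0(x)=\psi(x_0)$ and $\Psi_\infty(x)=\psi(-x_0)$. Elsewhere $\Psi_v$ has conductor $\oo_v$. Let $\chi$ be the id\`ele class character, unramified outside $\infty$, with
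\[
 \chi_\infty\bigl(c\,t^j(1+x_1t^{-1}+\cdots)\bigr)=\psi(-x_1)\qquad(c\in\F^\times).
\]
Its value at the prime $f=t^e+f_1t^{e-1}+\cdots$ is $\psi(f_1)$.

Put $\mu=|D/D'|^{1/2}$ in case (BF) with $n$ even, and $\mu=1$ otherwise. Then $h\in H$ scales the measure of $V$ by $|D(h)|\mu(h)^{-2}$. On diagonal matrices $\mu=\delta_G^{1/2}\delta_H^{-1}$, where $\delta_G$ and $\delta_H$ are the modulus characters of the Borel subgroups. Define
\[
 Z(s,W,\Phi,\chi)=\int_{N_H(\A)\backslash H(\A)}W(h)\Phi(e_nh)\eta_s(h)\,dh,\qquad \eta_s=(\chi\circ D)\,|D|^s\mu^{-1}.
\]
For factorizable data and $\operatorname{Re}s\gg0$, this converges and is the product of local integrals $Z_v$. The next statement is due to Flicker \cite{Fli} and Bump--Friedberg \cite{BF}. We include the proof to cover all characteristics.

\begin{proposition}[Functional equation]\label{FE}
Let $W\in\mathcal W(\Pi)$, and let $\Phi$ be a Schwartz--Bruhat function on $V(\A)$ with $\Phi(0)=\hat\Phi(0)=0$. Then $Z(s,W,\Phi,\chi)$ and $Z(1-s,\check W,\hat\Phi,\chi^{-1})$ are given by the same Laurent polynomial in $q^{-s}$.
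\end{proposition}

\begin{proof}
For $1\le j\le n$, let $S_j=\GL_{j-1}\ltimes U_j$, where $U_j\subset G$ is the unipotent radical of type $(j-1,1,\dots,1)$. Thus $S_1=N$ and $S_n=P$. Put
\[
 W^{(j)}(g)=\sum_{y\in N(k)\backslash S_j(k)}W(yg),\qquad
 I_j=\int_{S_{j,H}(k)\backslash H(\A)'}W^{(j)}(h)\Phi(e_nh)\eta_s(h)\,dh,
\]
where the prime means that $|\det h|$ has a fixed value. By \cite{Sha}, $W^{(n)}$ is the cusp form with Whittaker function $W$. The form $W^{(n)}(\tp g^{-1})$ has Whittaker function $\check W$.

Each integrand has compact support. Indeed, the conditions $W(g)\ne0$ and $e_ng\in\operatorname{supp}\Phi$ bound from below the divisors of the diagonal Iwasawa coordinates of $g$. With $|\det g|$ fixed, they confine $g$ to $N(k)\Omega$ for a compact set $\Omega$, which may be taken empty if $|\det g|$ is large. So on the support we have $yh\in\Omega$ for some $y\in S_j(k)$. The rational points of the affine variety $G/H$ are discrete and closed in its adelic points, so $y$ lies in finitely many cosets of $S_{j,H}(k)$.

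For $j\ge2$, write $W^{(j)}(h)=\sum_yW^{(j-1)}(yh)$, where $y\in\GL_{j-1}(\K(t))$ runs over representatives for the possible last rows. The term $y$ transforms under $U_j(\A)$ by $u\mapsto\Psi_N(yuy^{-1})$. This character is trivial on $U_{j,H}(\A)$ exactly when the last row of $y$ is $k$-rational in case (As), or is supported on indices congruent to $j-1$ modulo $2$ in case (BF). Equivalently, $y$ can be chosen in $H(k)$. Averaging over $U_{j,H}(k)\backslash U_{j,H}(\A)$ and unfolding therefore gives $I_j=I_{j-1}$.

Now $I_1$ is the part of $Z(s,W,\Phi,\chi)$ with the given $|\det h|$, while
\[
 I_n=\int_{H(k)\backslash H(\A)'}W^{(n)}(h)\sum_{x\in V(k)}\Phi(xh)\,\eta_s(h)\,dh .
\]
By Poisson summation the inner sum equals $|D(h)|^{-1}\mu(h)^2\sum_x\hat\Phi(x\,\tp h^{-1})$. Substituting $h\mapsto\tp h^{-1}$ turns $I_n$ into the part of $Z(1-s,\check W,\hat\Phi,\chi^{-1})$ with the inverse value of $|\det h|$. On each side the parts with $|\det h|$ large vanish, so only finitely many are non-zero.
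\end{proof}

\subsection{The place at infinity}
In this subsection $F=k_\infty$, $\varpi=t^{-1}$, and $\Psi=\Psi_\infty$. In case (As), let $a\in\K$ be a scalar with $a+\bar a=1$, the bar on $\K$ denoting Galois conjugation. In case (BF), let $a=\diag(1,0,1,0,\dots)$. In both cases
\begin{equation}\label{chi}
 \chi_\infty(D(1+\varpi X))=\Psi(\langle a,X\rangle)\qquad(X\in\hh(\oo)).
\end{equation}
Put $A=\diag(\varpi^{1-n},\dots,\varpi^{-1},1)$ and $C=1+\xi_0\K[\xi_0]$. The centralizer of $\xi_0$ in $G(\F)$ is $\K^\times C$. A constant matrix $\xi$ defines a character $\Psi_\xi(1+\varpi X)=\Psi(\langle\xi,X\rangle)$ of $K^1$.

\begin{lemma}[Howe vectors]\label{howe}
\leavevmode
\begin{enumerate}
\item There is $W_1\in\mathcal W(\Pi_\infty)$ with $W_1(A)=1$ and $W_1(g\kappa c)=\Psi_{\xi_0}(\kappa)W_1(g)$ for $\kappa\in K^1$, $c\in C$.
\item Let $W$ be a Whittaker function for $\Psi_N^{\pm1}$ that is an eigenvector of $K^1$, with $W(A)\ne0$. Then the support of $W$ in $P_H(F)K^1_H$ is $N_H(F)AK^1_H$.
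\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lemma \ref{lift} gives a $K^1$-invariant $W^\circ$ with $W^\circ(1)=1$. Extend $\Psi_{\xi_0}$ to $J=K^1C$ trivially on $C$. We have $J=(N\cap K^1)J^-$, where $J^-$ is the lower triangular part of $J$. Moreover $\Psi_{\xi_0}$ is trivial on $J^-$, and $AJ^-A^{-1}\subset K^1$. On $N\cap K^1$ we have $\Psi_{\xi_0}(u)=\Psi_N(AuA^{-1})$. So the average of $\Psi_{\xi_0}(\kappa)^{-1}W^\circ(g\kappa A^{-1})$ over $\kappa\in J$ has value $1$ at $g=A$. We take it as $W_1$.

(2) The function $W'(g)=W(gA)$ is an eigenvector of $J'=AK^1A^{-1}=\{1+X:X_{ij}\equiv0\bmod\varpi^{1+i-j}\}$. Since $W'(1)\ne0$, its character on $N\cap J'$ is $\Psi_N^{\pm1}$. Suppose $W'(g)\ne0$ with $g\in\GL_j$ and $j<n$. Translating by the elements of $N\cap J'$ supported in column $j+1$ shows that $g_{ji}\equiv\delta_{ji}\bmod\varpi^{1+j-i}$ for $i\le j$. Hence $g\in N\,\GL_{j-1}J'$. By descending induction, the support of $W'$ in $P=N\,\GL_{n-1}$ lies in $NJ'$. So the support of $W$ in $P$ lies in $NAK^1$. The Iwasawa decomposition of $H$ shows that $H\cap NAK^1=N_HAK_H^1$.
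\end{proof}

We now translate $W_1$ so that its character cancels \eqref{chi} up to a term of rank one, which the Schwartz--Bruhat function will absorb.

\begin{lemma}\label{linear}
There are $u\in N(\F)$ and $h_0\in H(\F)$ such that, with $\xi=u\xi_0u^{-1}$ and $b=\tp(e_nh_0)$,
\[
 \langle\xi+a,X\rangle=e_nXb\quad(X\in\hh),\qquad w\,\tp h_0^{-1}u\in\Delta^{n-1}N(\F)C .
\]
\end{lemma}

\begin{proof}
Let $p_j=\prod_{i\le j}(T+a_{ii})$. For a column $y\in\K^n$, expansion along the last column gives
\begin{equation}\label{char}
 \det(T-\xi_0+a-ye_n)=p_n-\sum_{j=1}^n\Delta^{n-j}y_j\,p_{j-1}.
\end{equation}
So there is a unique $y$ for which $\xi=\xi_0-a+ye_n$ is nilpotent. Any nilpotent $\zeta$ with $\zeta-\xi_0$ upper triangular is conjugate to $\xi_0$ by an element of $N(\F)$, namely the matrix with columns $(\zeta/\Delta)^{j-1}\,\tp e_1$. This gives $u$. Let $b=y+\bar y$ in case (As). In case (BF), let $b$ be the part of $y$ with indices congruent to $n$ modulo $2$. Then the first identity holds.

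We claim that $e_n\xi^{n-1}b=1$. Since $\xi$ is nilpotent, the left side equals $\det(be_n-\xi)$. In case (As), the matrix $be_n-\xi=1+\bar\xi$ is unipotent. In case (BF), we have $p_0=1$, $p_1=T+1$, and $T(T+1)\mid p_j$ for $j\ge2$. Evaluating \eqref{char} at $T=-1$ and $T=0$ gives $y_1=(-1)^{n-1}$ and $y_2=(-1)^n$. Applying \eqref{char} to $y-b$ at $T=0$ shows that $\det(be_n-\xi)$ is $-y_1$ for even $n$ and $-y_2$ for odd $n$. The claim follows.

Put $\xi'=\xi_0+(y-ab)e_n$ in case (As), and $\xi'=\xi_0+(y-b)e_n$ in case (BF). In the first case $\xi'+\bar\xi'=0$, so $\xi'/\Delta$ has entries in $\F$. In the second, $\xi'$ exchanges the odd and even coordinate subspaces. Hence the vectors $b_j=(\xi'/\Delta)^{j-1}b$ have entries in $\F$ and satisfy $ab_j\in\K b_j$. Consequently
\[
 \xi b_j\in\Delta b_{j+1}+\K b_j+\K b_1 .
\]
Since $\xi^{n-1}b\ne0$, the matrix $B$ with columns $b_1,\dots,b_n$ is invertible, and $B^{-1}\xi B-\xi_0$ is upper triangular. Let $h_0=w\,\tp B$. Then $h_0\in H(\F)$, $e_nh_0=\tp b$, and $w\,\tp h_0^{-1}=B^{-1}$.

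As $B^{-1}\xi B$ is $N(\F)$-conjugate to $\xi_0$, we have $B^{-1}u=zu'c$ with $z\in\K^\times$, $u'\in N(\F)$, and $c\in C$. Finally,
\[
 1=e_n\xi^{n-1}B\,\tp e_1=z^{-1}e_nu\,\xi_0^{n-1}c^{-1}u'^{-1}\,\tp e_1=z^{-1}\Delta^{n-1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{infty}
Let $W_\infty(g)=W_1(gu)$. Let $\Phi_\infty(x)=\Psi(-\varpi^{-1}xb)$ on $e_n+\varpi V(\oo)$, and $\Phi_\infty=0$ elsewhere. Then $\Phi_\infty(0)=\hat\Phi_\infty(0)=0$, the integral $Z_\infty(s,W_\infty,\Phi_\infty,\chi)$ is a non-zero monomial in $q^s$, and
\[
 Z_\infty(1-s,\check W_\infty,\hat\Phi_\infty,\chi^{-1})=\omega_\pi(\Delta)^{1-n}q^{\ell(\frac12-s)}Z_\infty(s,W_\infty,\Phi_\infty,\chi).
\]
\end{proposition}

\begin{proof}
A direct computation gives $\hat\Phi_\infty(\varpi^{-1}x)=q^{-r/2}\Psi(\varpi^{-1}x_n)$ on $\tp b+\varpi V(\oo)$, and $0$ elsewhere. Right translation by $1+\varpi X\in K_H^1$ multiplies the first integrand by $\Psi(\langle\xi+a,X\rangle-e_nXb)=1$. It multiplies the dual integrand by the same expression at $-\tp X$. So both integrands are right $K^1_H$-invariant.

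The function $\Phi_\infty(e_nh)$ is supported on $P_HK_H^1$. Let $c_0$ be the volume of $N_H\backslash N_HAK_H^1$ times $\mu(A)^{-1}$, and write $|D(A)|=q^e$. Note that $\Psi_N$ is trivial on $AN(\F)A^{-1}$, and that $\chi_\infty$ is trivial on $\F^\times\varpi^\Z$. Lemma \ref{howe} therefore gives
\[
 Z_\infty(s,W_\infty,\Phi_\infty,\chi)=c_0\,q^{es}.
\]
In the dual integral substitute $h\mapsto\varpi^{-1}hh_0$, which again confines $h$ to $P_HK_H^1$. Since $wA^{-1}=\varpi^{n-1}Aw$, Lemma \ref{linear} and Proposition \ref{global}(1) give
\[
 \check W_\infty(\varpi^{-1}Ah_0)=W_1(Aw\,\tp h_0^{-1}u)=\omega_\pi(\Delta)^{1-n}.
\]
By Lemma \ref{howe}(2), the dual integral equals $c_0\,\omega_\pi(\Delta)^{1-n}q^{-r/2}q^{(e+r)(1-s)}$. Here $e=\sum(n-i)$, taken over all $i\le n$ in case (As) and over odd $i\le n$ in case (BF). In both cases $2e+r=\ell$.
\end{proof}

\subsection{The $L$-function and the Gauss sum}
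Let $R$ be the Galois representation of $k$ given by $\As(\Sigma)$, the tensor induction of $\Sigma$, in case (As), and by $\Sigma\oplus\wedge^2\Sigma$ in case (BF). It has dimension $\ell$. Put
\[
 L(T)=\prod_{v\ne0,\infty}\det\bigl(1-\chi_v(\varpi_v)T^{\deg v}R(\Fr_v)\bigr)^{-1}.
\]
At $v\ne0,\infty$, take the normalized spherical Whittaker function and the indicator of $V(\oo_v)$. Shintani's formula \cite{Shi} says that the spherical Whittaker function with Satake parameter $z$ has value $\delta_G^{1/2}(\varpi^\lambda)\mathsf s_\lambda(z)$ at $\varpi^\lambda$ for dominant $\lambda$, where $\mathsf s_\lambda$ is the Schur function, and value $0$ otherwise. By \cite[I.4 and I.5, Examples]{Mac95},
\begin{align*}
 \sum_\lambda\mathsf s_\lambda(z)\mathsf s_\lambda(z')X^{|\lambda|}&=\prod_{i,j}(1-z_iz_j'X)^{-1},\\
 \sum_\lambda\mathsf s_\lambda(z)X^{\lambda_1+\lambda_3+\cdots}Y^{\lambda_2+\lambda_4+\cdots}&=\prod_i(1-z_iX)^{-1}\prod_{i<j}(1-z_iz_jXY)^{-1}.
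\end{align*}
Let $X=\chi_v(\varpi_v)q_v^{-s}$. In case (As), use the first identity at split places and the second, with $Y=X$, at inert places. In case (BF), use the second with $Y=1$. By Proposition \ref{global}(2),
\begin{equation}\label{unr}
 \prod_{v\ne0,\infty}Z_v(s,W_v,\Phi_v,\chi)=L(q^{-s}).
\end{equation}

\begin{lemma}\label{lead}
$L(T)$ is a polynomial of degree $\ell$. Its leading coefficient is $(-1)^{\binom{n+1}2}$ times the product of the Gauss sums in \eqref{As}, respectively \eqref{BF}.
\end{lemma}

\begin{proof}
The representation $R$ is monomial. The lines of $\wedge^2\Sigma$ are indexed by unordered pairs in $\Z/n$, and those of $\As(\Sigma)$ by pairs of opposite parity in $\Z/2n$. The Galois group permutes them by translation. The orbit of $\{0,i\}$ with $i<\nu/2$ gives the representation induced from $\theta_{\alpha^{1+q^i},1}$. The orbit of $\{0,\nu/2\}$, when present, gives one induced from a character of $\F_{q^{\nu/2}}(t)$ that restricts to $\theta_{\alpha^{1+q^{\nu/2}},1}$. The two such characters are $\theta_{\beta,\pm1}$, where $\beta$ is the restriction of $\alpha$. Hence $R=\bigoplus\Ind_{\F_{q^d}(t)}^k\theta_{\beta,\epsilon}$, with one summand for each Gauss sum $\tau(\beta,\psi_d)$ in the formula.

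Such a summand contributes to $L(T)$ the factor
\[
 \sum_{f=t^e+f_1t^{e-1}+\cdots}\theta_{\beta,\epsilon}(f)\psi_d(f_1)T^{de}=1-\epsilon\,\tau(\beta,\psi_d)T^d,
\]
since the sum over $f_1$ vanishes for $e\ge2$. To find the sign, let $\Fr$ be Frobenius at $t=-1$. Then $\det(1-TR(\Fr))=\prod(1-\epsilon T^d)$, so $\prod(-\epsilon)=(-1)^\ell\det R(\Fr)$. At this place $\det s_v=1$. So $\det R(\Fr)=1$ in case (BF). In case (As), $R(\Fr)$ is $x\otimes y\mapsto s_vy\otimes x$, which has determinant $(-1)^{\binom n2}$.
\end{proof}

\begin{theorem}[Gauss sum]\label{thm1}
The formul\ae\ \eqref{As} and \eqref{BF} hold for every irreducible cuspidal $\pi$.
\end{theorem}

\begin{proof}
Let $W\in\mathcal W(\pi)$ and $\phi(0)=0$. Apply Proposition \ref{FE} with $(W^\circ,\phi^\circ)$ at $0$, with $(W_\infty,\Phi_\infty)$ at $\infty$, and with unramified data elsewhere. On the dual side, the product over $v\ne0,\infty$ is a power series in $q^s$ with constant term $1$. By \eqref{zero}, \eqref{unr}, and Proposition \ref{infty},
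\[
 Z(W,\phi)\,L(q^{-s})=\omega_\pi(\Delta)^{1-n}q^{\frac\ell2}\,q^{-\ell s}\bigl(Z(\check W,\hat\phi)+O(q^s)\bigr)\qquad(\operatorname{Re}s\to-\infty).
\]
Compare the coefficients of $q^{-\ell s}$ and use Lemma \ref{lead}. The result is \eqref{def} with the stated value of $\gamma$.
\end{proof}

\section{The Exterior Square Gamma Factor}\label{ext}

\subsection{The Jacquet--Shalika sum}
We keep the notation of case (BF), and groups now stand for their $\F$-points. Let $\iota(g,g')\in\GL_{2m}\subset\GL_n$ carry $g\in\GL_m$ on the odd indices and $g'\in\GL_m$ on the even ones. Put $u(X)=1+\sum X_{ij}E_{2i-1,2j}$ and
\[
 \mathcal SW(x)=\sum_XW(u(X)x)\psi(-\tr X),
\]
where $X$ runs over $m\times m$ matrices modulo upper triangular ones. Let $g$ run over $N_m\backslash\GL_m$ and $z$ over $\F^m$. The Jacquet--Shalika sum and its dual \cite[\S2.2]{YZ20} are as follows; we have absorbed the usual shuffle matrix into $W$ by a right translation. For $n=2m$,
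\[
 J(W,\phi)=\sum_g\mathcal SW(\iota(g,g))\phi(e_mg),\qquad
 \check J(W,\phi)=\sum_g\mathcal SW(\iota(g,g))\hat\phi(e_1\tp g^{-1}).
\]
For $n=2m+1$, put $w_1=\left(\begin{smallmatrix}&1\\1_{2m}&\end{smallmatrix}\right)$ and $W^\flat(x)=W(w_1x)$. Then
\begin{align*}
 J(W,\phi)&=\sum_{g,z}\mathcal SW\bigl(\iota(g,g)(1+{\textstyle\sum_i} z_iE_{n,2i})\bigr)\phi(z),\\
 \check J(W,\phi)&=\sum_{g,z}\mathcal SW^\flat\bigl(\iota(g,g)(1-{\textstyle\sum_i} z_iE_{2i-1,n})\bigr)\hat\phi(z).
\end{align*}
The factor $\gamma(\pi,\wedge^2,\psi)$ of \cite{YZ20,Jo} is the constant ratio $\check J/J$. It can be computed with $\phi=\delta_{e_m}$ for even $n$, and with $\phi=\delta_0$ for odd $n$.

\subsection{The Godement--Jacquet equation and the Gauss sum}
For a function $\Phi$ on $n\times n$ matrices, let $\hat\Phi(x)=q^{-n^2/2}\sum_y\Phi(y)\psi(\tr xy)$. By Kondo \cite{Kon} and Macdonald \cite{Mac80},
\begin{equation}\label{GJ}
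 \sum_{x\in G}\hat\Phi(x)\pi(x^{-1})=\gamma_0\sum_{x\in G}\Phi(x)\pi(x),\qquad \gamma_0=(-1)^nq^{-\frac n2}\tau(\alpha,\psi_n).
\end{equation}

\begin{theorem}[Gauss sum]\label{thm2}
We have $\gamma(\pi,\BF,\psi)=\gamma_0\,\gamma(\pi,\wedge^2,\psi)$. Consequently \eqref{Ext} holds for every irreducible cuspidal $\pi$.
\end{theorem}

\begin{proof}
Averaging $\mathcal B$ over $P_H$ and rescaling gives a right $P_H$-invariant $W\in\mathcal W(\pi)$ with $W(1)=1$. We compute both gamma factors with this $W$.

Taking $\phi=\delta_{e_n}$ in \eqref{def} and $x=\tp h\,w$ gives
\[
 \gamma(\pi,\BF,\psi)=\frac{q^{-r/2}}{|P_H|}\sum_{x\in Hw}W(x^{-1})\psi(x_{n1}).
\]
Let $\mathfrak m$ be the space of matrices supported on $i+j\equiv n\pmod2$. It is the annihilator of $\hh w$ under the trace form. The indicator of $E_{1n}+\mathfrak m$ has Fourier transform $q^{(m-r)/2}\psi(x_{n1})$ on $\hh w$, and $0$ elsewhere. By \eqref{GJ},
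\[
 \gamma(\pi,\BF,\psi)=\gamma_0\,\gamma_1,\qquad \gamma_1=\frac{q^{-m/2}}{|P_H|}\sum_{x\in(E_{1n}+\mathfrak m)\cap G}W(x).
\]

To identify $\gamma_1$, we first remove the sums over $X$. Let $W'$ be a function on $\GL_{2m}$ that is left $\psi_N$-equivariant and right $\iota(\GL_m,1)$-invariant. Then $W'(u(yX))=W'(u(X))$ for $y\in N_m$, and the average of $\psi(-\tr yX)$ over $y$ vanishes unless $X$ is upper triangular. Hence $\mathcal SW'(1)=W'(1)$. This applies to $W(\,\cdot\,\iota(g,g))$, and to $W^\flat$ when $n$ is odd. For odd $n$, moreover, $P_H$ contains $\iota(g,g)$ and $1-\sum z_iE_{2i-1,n}$. The definitions therefore give
\[
 \gamma(\pi,\wedge^2,\psi)=
 \begin{cases}
 \dfrac{q^{-m/2}}{|P_H|}\displaystyle\sum_{h\in H}W(h)\psi\bigl((h^{-1})_{n2}\bigr),&n=2m,\\[3ex]
 q^{m/2}W(w_1),&n=2m+1.
 \end{cases}
\]

Suppose that $n=2m$. Then $\mathfrak m=\hh$, and $E_{1n}+h$ is invertible exactly when $h$ is. We have $E_{1n}+h=(1+E_{1n}h^{-1})h$. The first factor lies in $N$, and $\psi_N$ takes the value $\psi((h^{-1})_{n2})$ on it. So $\gamma_1=\gamma(\pi,\wedge^2,\psi)$.

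Suppose that $n=2m+1$. Listing the odd indices first, the elements of $E_{1n}+\mathfrak m$ are $\left(\begin{smallmatrix}E_{1,m+1}&X\\Y&0\end{smallmatrix}\right)$. Such a matrix is invertible exactly when $X$ without its first row and $Y$ without its last column are invertible. It then factors uniquely as $(1+\sum_{i=1}^my_iE_{1,2i+1})\,w_1\,p$ with $y\in\F^m$ and $p\in P_H$. The first factor lies in $N_H$, so $\gamma_1=q^{m/2}W(w_1)$, as required.
\end{proof}

\section{Periods and Level Zero Supercuspidal Representations}\label{local}

Let $F$ and $\psi_F$ be as in \S\ref{lifts}, in any characteristic, and let $\rho$ be a level zero supercuspidal representation containing $\pi$. We use the local integrals as normalized in \cite[\S\S3.2, 4.2, 5.3]{Jo}. They arise from $Z$ and $J$ on replacing sums by integrals and inserting an unramified character $\eta$, namely
\[
 |\det h|^s\ \ (\As),\qquad |D|^{s_1}|D'|^{s_2-s_1}\mu^{-1}\ \ (\BF),\qquad |\det g|^{s+2m-n}\ \ (\wedge^2).
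\]
The local gamma factor $\Gamma$ is the ratio of the dual integral, taken at $1-s$ or $(1-s_1,1-s_2)$, to the original one. In the variables of \cite{Jo}, $s_1=s+t+\frac12$ and $s_2=2s$. The dual Jacquet--Shalika sum or integral is the original one for $\psi^{-1}$, $\hat\phi$, and the translate of $\check W$ by the permutation exchanging each $2i-1$ with $2i$ \cite[\S2.2]{YZ20}.

Call $\pi$ \emph{exceptional} if $\tau_{\nu/2}$ occurs in the relevant product formula and $\alpha$ is trivial on $\F_{q^{\nu/2}}^\times$. By regularity, the characters in all the other Gauss sums are non-trivial. So the finite gamma factor $\gamma$ has $|\gamma|\ne1$ exactly when $\pi$ is exceptional. By the \emph{period} of $\pi$ we mean the functional $Z(\cdot,\mathbf1)$, or $J(\cdot,\mathbf 1)$ for $\wedge^2$ with $n$ even.

\begin{proposition}\label{dich}
The period is non-zero if and only if $\pi$ is exceptional. Put $x=\omega_\rho(\varpi)\eta(\varpi)$. Then
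\[
 \Gamma=\gamma\cdot\frac{1-x^{-1}}{1-q^{-\nu/2}x^{-1}}\quad\text{if $\pi$ is exceptional},\qquad \Gamma=\gamma\quad\text{otherwise}.
\]
\end{proposition}

\begin{proof}
As in \cite{YZ20}, we insert lifts into the local functional equation. For the Jacquet--Shalika integral we first find the support. Suppose $\iota(g,g)u(X)\in N\varpi^jK$, with $g$ diagonal and $X$ strictly lower triangular. Let $d_i$ be the distance, in the sup norm, from row $i$ of $u(X)$ to the span of the later rows. Row $2i$ is a basis vector, and row $2i-1$ is the only one with a non-zero entry in column $2i-1$. So $d_{2i}\le1\le d_{2i-1}$. Since $|g_i|d_{2i}=|g_i|d_{2i-1}=|\varpi^j|$, all $d_i$ equal $1$. Hence $\varpi^{-j}g\in\GL_m(\oo)$ and $X$ is integral. For odd $n$ the last row forces $j=0$, so $\Gamma=\gamma$. For even $n$ we obtain \eqref{zero} with $J$ in place of $Z$.

In all remaining cases, with $x'=q^{-r}x^{-1}$, we therefore have
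\[
 Z(\check W,\hat\phi)+\frac{x'}{1-x'}\hat\phi(0)Z(\check W,\mathbf1)=\Gamma\cdot\Bigl(Z(W,\phi)+\frac x{1-x}\phi(0)Z(W,\mathbf1)\Bigr),
\]
or its analogue for $J$. The periods of $\pi$ and $\check\pi$ vanish together, by complex conjugation. If they vanish, then $\Gamma=\gamma$. If not, taking $\phi=\mathbf1$ shows that $\Gamma$ is a constant multiple of $(1-x^{-1})/(1-x')$. Taking $\phi(0)=0$ and $x\to\infty$ shows that the constant is $\gamma$.

Applying the functional equation twice shows that $\Gamma$ and the dual factor for $(\check\rho,\psi_F^{-1})$ have product $1$. The finite factor for $(\check\pi,\psi^{-1})$ is $\bar\gamma$. Thus $|\gamma|=1$ in the first alternative and $|\gamma|=q^{-r/2}$ in the second. So the second occurs exactly when $\pi$ is exceptional, and then $r=\nu/2$.
\end{proof}

Let $\K=\F$, and let $F_d/F$ be unramified of degree $d$. The Langlands parameter of $\rho$ is $\varphi=\Ind_{F_n}^F\tilde\alpha$, where $\tilde\alpha$ is the tame character of $F_n^\times$ that lifts $\alpha$ and has $\tilde\alpha(\varpi)=(-1)^{n-1}\omega_\rho(\varpi)$ \cite{BH}. The correspondence enters only through this description of $\varphi$.

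\begin{theorem}
The local gamma factors of $\rho$ agree with the Artin factors:
\[
 \Gamma(s,\rho,\wedge^2,\psi_F)=\Gamma(s,\wedge^2\varphi,\psi_F),\qquad
 \Gamma(s_1,s_2,\rho,\BF,\psi_F)=\varepsilon(s_1,\varphi,\psi_F)\,\Gamma(s_2,\wedge^2\varphi,\psi_F).
\]
\end{theorem}

\begin{proof}
Let $\tilde\beta$ be a tame character of $F_d^\times$ lifting $\beta$. For our $\psi_F$, the Langlands constant of $F_d/F$ is $(-1)^{d-1}$. If $\beta\ne1$, Tate's local functional equation gives
\[
 \Gamma(s,\Ind_{F_d}^F\tilde\beta,\psi_F)=\varepsilon(s,\Ind_{F_d}^F\tilde\beta,\psi_F)=(-1)^dq^{-d/2}\tau(\beta,\psi_d).
\]
If $\beta=1$, the gamma factor is the last expression times $(1-x^{-1})/(1-q^{-d}x^{-1})$, where $x=\tilde\beta(\varpi)q^{-ds}$.

As in Lemma \ref{lead}, $\wedge^2\varphi$ is a sum of such induced representations, one for each of $\tau_1,\dots,\tau_m$. For $n=2m$, the last is induced from $\tilde\beta=\det\Ind_{F_n}^{F_m}\tilde\alpha$, which has $\tilde\beta(\varpi)=-\tilde\alpha(\varpi)=\omega_\rho(\varpi)$. Multiplying these factors and comparing with \eqref{BF}, \eqref{Ext}, and Proposition \ref{dich} proves both identities.
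\end{proof}

\end{document}
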